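# Burning time of a stirred reaction in a closed vessel: from the plateau to the front regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time that an FKPP reaction, started from a spot, needs to burn a given fraction of a closed vessel made of $n$ steady convective cells. We prove a large-$n$ formula that is uniform in the Péclet number Pe. It contains the plateau and the front regime as limits and gives the whole crossover between them, which occurs at $n\asymp \mathrm{Pe}^{1/4}\log \mathrm{Pe}$. We also estimate, up to constant factors, the delay with respect to a perfectly stirred vessel. This delay is bounded exactly when $\mathrm{Pe}\gtrsim n^4/\log^2 n$. The same analysis proves the exact prefactor in the $\mathrm{Pe}^{1/4}$ law for the front speed, previously obtained by matched asymptotics.

---

A flame, a plankton bloom and an autocatalytic reaction all spread faster when the fluid that carries them is stirred [1]. In an unbounded medium the gain is measured by the front speed $v_f$. In a container the relevant quantity is the time needed to consume the fresh material.

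Much is known about fronts in steady cellular flows. The law $v_f\asymp \mathrm{Pe}^{1/4}$ was predicted in [2] and proved, up to constant factors, in [3–5]. Tzella and Vanneste [6], building on Haynes and Vanneste [7], derived the prefactor by a formal boundary-layer expansion. To our knowledge, the existence of the limit of $v_f/\mathrm{Pe}^{1/4}$ at fixed reaction rate has not been proved.

Closed vessels were studied numerically by López, Vergni and Vulpiani [8] (see also [9]). They found that the burning time reaches a plateau as the stirring grows. They explained it by a mean-field argument with a fitted delay, and observed a slow approach to the front regime in longer vessels. On the rigorous side, the fast-flow limit at fixed geometry is described by averaging along streamlines [10]. For an inert tracer, averaging gives way to homogenization at a size of $\mathrm{Pe}^{1/4}$ cells [11,12], and mixing times are bounded in [13]. These results do not give the burning time when the size and the stirring are both large.

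In this work we solve that problem for the steady flow of [8]. The spot is first diluted over many cells and then needs a time of order $\log n$ to grow back. Transport continues during this time, so the reacting crossover lies a logarithm beyond the inert one.

We measure lengths in units of the cell size $L$ and times in units of $L^2/D$, where $D$ is the molecular diffusivity. The concentration of products obeys
$$
\partial_t\theta=\mathcal L\theta+\gamma\theta(1-\theta),\qquad \mathcal L=\Delta-\mathrm{Pe}\,\mathbf u\cdot\nabla . \tag{1}
$$
Here $\mathrm{Pe}=UL/D$ and $\gamma=L^2/(D\tau)$, with $U$ the flow strength and $\tau$ the reaction time. The velocity is $\mathbf u=(\partial_y\psi,-\partial_x\psi)$, with $\psi=\pi^{-1}\sin\pi x\sin\pi y$. The vessel $(0,n)\times(0,1)$ has no-flux walls, and the cells are $Q_k=(k,k+1)\times(0,1)$.

The initial spot $\theta_0$ takes values in $[0,1]$, vanishes outside $Q_0$ and has mass $m>0$. Let $S(t)$ be the mean of $\theta$ over the vessel. For $0<\alpha<1$ and $n>m/\alpha$, the burning time $t_\alpha$ is the first time at which $S=\alpha$.

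Throughout, $\gamma$, $\alpha$ and $\theta_0$ are fixed. Positive constants $c,C$ may depend on them and on fixed auxiliary parameters, but never on $n$ or Pe. The symbol $\asymp$ denotes two-sided bounds with such constants, and $\sim$ means that the ratio tends to one.

Two quantities of the infinite channel enter the results. The first is the effective diffusivity $\kappa\ge1$, which satisfies $\kappa\sim\kappa_0\mathrm{Pe}^{1/2}$ as $\mathrm{Pe}\to\infty$, with $\kappa_0>0$ [14]. The second is the principal eigenvalue $\Lambda(q)$ of
$$
\mathcal L\varphi=\Lambda(q)\varphi,\qquad \varphi>0,\qquad e^{-qx}\varphi\ \text{ 2-periodic in }x, \tag{2}
$$
with no flux at $y=0,1$. The eigenfunction is unique up to a factor. The eigenvalue is analytic in $(q,\mathrm{Pe})$, convex in $q$ and zero at $q=0$, and $v_f=\min_{q>0}(\gamma+\Lambda(q))/q$ [15].

**Theorem 1.** *As $n\to\infty$, uniformly in $\mathrm{Pe}\in[0,\infty)$,*
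$$
t_\alpha\sim T_\alpha:=\max_{q\ge0}\frac{\log n+\alpha nq}{\gamma+\Lambda(q)} . \tag{3}
$$
*Along any sequence with $n\to\infty$, the plateau law $t_\alpha\sim\gamma^{-1}\log n$ holds if and only if $n/(\sqrt\kappa\log n)\to0$. The front law $t_\alpha\sim\alpha n/v_f$ holds if and only if $n/(\sqrt\kappa\log n)\to\infty$.*

For strong stirring, (3) reduces to a problem in a single cell. Let $\mathcal H=\{\eta\in H^1_0(Q_0):\mathbf u\cdot\nabla\eta=0\}$, and for $\lambda\ge0$ set
$$
\mathcal E(\lambda)=\min_{w\in1+\mathcal H}\int_{Q_0}\big(|\nabla w|^2+\lambda w^2\big). \tag{4}
$$
The competitors are functions of $\psi$, so this problem is one-dimensional.

**Theorem 2.** *The function $\mathcal E$ is an increasing bijection of $[0,\infty)$. As $\mathrm{Pe}\to\infty$,*
$$
\Lambda(p/\sqrt\kappa)\to\mathcal E^{-1}(p^2),\qquad \frac{v_f}{\sqrt\kappa}\to\min_{\lambda>0}\frac{\gamma+\lambda}{\sqrt{\mathcal E(\lambda)}} . \tag{5}
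$$
*If $n$ and $\mathrm{Pe}$ both tend to infinity, at any relative rate, then*
$$
t_\alpha\sim\max_{\lambda\ge0}\frac{\log n+\alpha n\sqrt{\mathcal E(\lambda)/\kappa}}{\gamma+\lambda}. \tag{6}
$$

The limits (5) are the leading-order "Regime I" predictions of [6], in whose notation $\mathcal E(\lambda)=8\mathscr F(\lambda/\pi^2)$.

The plateau can be described more finely. Let $\mathrm{Var}\,\theta$ be the spatial variance of $\theta$. Averaging (1) gives $\dot S=\gamma[S(1-S)-\mathrm{Var}\,\theta]$, and hence
$$
t_\alpha=\frac1\gamma\log\frac{\alpha(1-S(0))}{(1-\alpha)S(0)}+\tilde t,\qquad \tilde t=\int_0^{t_\alpha}\frac{\mathrm{Var}\,\theta}{S(1-S)}\,dt . \tag{7}
$$
The first term is the mean-field time of [8], and $\tilde t$ is the delay that was fitted there. The identity holds for every incompressible flow tangent to the walls, steady or not, so no stirring can beat the mean-field time.

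**Theorem 3.** *For all $\mathrm{Pe}\ge0$ and all $n\ge2$ with $n>m/\alpha$,*
$$
\tilde t\asymp 1+\frac{n^2}{\kappa\log n+n\sqrt\kappa}. \tag{8}
$$

Thus the cellular flow comes within a bounded time of perfect stirring exactly when $n^2\lesssim\kappa\log n$. For large $n$ this means $\mathrm{Pe}\gtrsim n^4/\log^2n$.

Let us turn to the proofs, beginning with the symmetries. The reflections $R_k(x,y)=(2k-x,y)$, $k\in\mathbb Z$, and the glide $\sigma(x,y)=(x+1,1-y)$ commute with $\mathcal L$ and with its adjoint $\mathcal L^*$. The mirror $y\mapsto1-y$ exchanges $\mathcal L$ and $\mathcal L^*$. By uniqueness in (2), $\Lambda$ is even and $\varphi\circ\sigma=e^q\varphi$. Dividing (2) by $\varphi$ and averaging over a period gives
$$
\Lambda(q)=\langle|\nabla\log\varphi|^2\rangle\ge q^2 .
$$

We extend $\theta$ by reflection to a solution in the infinite channel, even and $2n$-periodic in $x$. When convenient, we also extend functions evenly across $y=0,1$. Let $X_t$ be the diffusion generated by $\mathcal L$, started at $z=(x,y)$, and let $\xi_t$ be its first coordinate. We write
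$$
\ell=\sqrt\kappa,\qquad B=n/\ell,\qquad \mu(p)=\Lambda(p/\ell),\qquad Z_t=(x-\xi_t)/\ell .
$$

We use two standard consequences of Nash's inequality, valid with constants independent of the incompressible drift [16].

(N1) In one cell with no-flux walls, $\sup|e^{t\mathcal L}\theta_0-m|\le Cm/t$.

(N2) In the plane, the transition density is at most $C/t$. Hence the exit time from a disc of radius $r$ exceeds $C'r^2$ with probability at most $1/2$. By the Markov property its mean is at most $2C'r^2$.

Let $\Phi_s(\varepsilon)=\varepsilon e^{\gamma s}/(1-\varepsilon+\varepsilon e^{\gamma s})$ be the logistic flow, and note that $\Phi_s(\varepsilon)\ge\frac12\min(1,\varepsilon e^{\gamma s})$. The comparison principle gives
$$
e^{s\mathcal L}\Phi_s(\theta(t))\le\theta(t+s)\le e^{\gamma s}e^{s\mathcal L}\theta(t). \tag{9}
$$
The left side is a subsolution by Jensen's inequality, since the reaction term is concave.

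The first step is an exact identity that replaces the boundary-layer analysis. Let $h$ solve $\mathcal L^*h=0$ in $Q_0$, with $h=0$ at $x=0$, $h=1$ at $x=1$ and no flux at $y=0,1$. Extend it by $h\circ R_k=2k-h$. Then $h$ is smooth, $0\le h\le1$ in $Q_0$, and $h\circ\sigma=h+1$ by uniqueness.

The function $h-x$ is the homogenization corrector of the reversed flow, which is the mirror image of the original one. Therefore $\kappa=\int_{Q_0}|\nabla h|^2$. Integration by parts shows that the flux of $h$ through each line $x=k$ equals $\kappa$. Also $\partial_xh\ge0$ on these lines, so
$$
\nu_k(dy)=\kappa^{-1}\partial_xh(k,y)\,dy
$$
is a probability measure on the line $x=k$.

Now use the hat function $(1-|h|)_+$, as in multiscale finite elements [17]. For smooth $g$ with no flux at $y=0,1$, Green's formula on $Q_{-1}$ and $Q_0$ gives
$$
\int(1-|h|)_+\,\mathcal Lg=\kappa\,[\nu_1(g)-2\nu_0(g)+\nu_{-1}(g)].
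$$
The drift contributes no boundary term because it is tangent to the cell sides. If $g\circ\sigma=e^qg$, mapping $Q_{-1}$ onto $Q_0$ by $\sigma$ yields
$$
\int_{Q_0}(1-h+e^{-q}h)\,\mathcal Lg=2\kappa(\cosh q-1)\,\nu_0(g). \tag{10}
$$
The weight on the left lies between $e^{-|q|}$ and $e^{|q|}$.

We also need some elementary facts about (4). The minimizer $w_\lambda$ is the unique element of $1+\mathcal H$ satisfying
$$
\int_{Q_0}(\nabla w_\lambda\cdot\nabla\eta+\lambda w_\lambda\eta)=0\quad\text{for all }\eta\in\mathcal H, \tag{11}
$$
and it depends analytically on $\lambda$. Taking $\eta=w_\lambda-1$ gives $\mathcal E(\lambda)=\lambda\int w_\lambda$. Moreover $\mathcal E(0)=0$ and $\mathcal E'(\lambda)=\int w_\lambda^2>0$, while the competitor $w=1$ gives $\mathcal E(\lambda)\le\lambda$.

**Lemma 1.** *Let $|p|\le p_0$ and $q=p/\ell$, and normalize $\varphi$ by $\max_{\overline{Q_0}}\varphi=1$. Then $\varphi\ge c$ on $Q_0$ for all Pe. As $\mathrm{Pe}\to\infty$, $\mu(p)$ converges to the root of $\mathcal E(\lambda)=p^2$.*

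*Proof.* It suffices to consider sequences of $(p,\mathrm{Pe})$ along which $p$ converges, and to argue along subsequences. For bounded Pe the lower bound is Harnack's inequality. So let $\mathrm{Pe}\to\infty$, whence $q\to0$.

Apply (10) to $g=\varphi^2$, with $2q$ in place of $q$. Since $\mathcal L\varphi^2=2|\nabla\varphi|^2+2\Lambda\varphi^2$,
$$
\int_{Q_0}\big(|\nabla\varphi|^2+\Lambda\varphi^2\big)\le e^{2|q|}\kappa(\cosh2q-1)\le C. \tag{12}
$$
By symmetry the same bound holds in the neighbouring cells. Let $o_z(r)$ be the oscillation of $\varphi$ on the circle of radius $r$ about $z\in\overline{Q_0}$. The Cauchy–Schwarz inequality on each circle gives
$$
\int_0^1o_z(r)^2\,\frac{dr}r\le2\pi\int_{|z'-z|<1}|\nabla\varphi|^2\le C. \tag{13}
$$

We first bound $\Lambda$. Choose $z$ with $\varphi(z)=1$. Since $\mathcal L\varphi\ge0$, the maximum of $\varphi$ on each circle about $z$ is at least one. By (13), $\varphi\ge1/2$ on all these circles except for a set of radii of bounded $dr/r$-measure. Hence $\int_{Q_0}\varphi^2\ge c$, and (12) gives $\Lambda\le C$.

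Next we prove equicontinuity by the Courant–Lebesgue argument; see [18] for logarithmic continuity estimates with incompressible drifts. For any $z$ and small $r$, (13) provides $r'\in(r,\sqrt r)$ with $o_z(r')^2\le C/|\log r|$. If $\zeta$ is the exit time from the disc of radius $r'$, then inside this disc
$$
\varphi=\mathbb E\,\varphi(X_\zeta)-\Lambda\,\mathbb E\int_0^\zeta\varphi(X_t)\,dt .
$$
By (N2), the oscillation of $\varphi$ in the disc is at most $C|\log r|^{-1/2}+Cr$.

Along a subsequence, therefore, $\Lambda\to\lambda$, and $\varphi\to w$ uniformly on $\overline{Q_0}$ and weakly in $H^1$. We identify $w$ as in the theory of large drifts [19]. Dividing (2) by Pe gives $\mathbf u\cdot\nabla w=0$, so the continuous function $w$ is constant on each streamline. The outer streamlines approach every point of $\partial Q_0$, so $w$ equals a constant $\omega$ there.

Testing (2) against $\eta\in\mathcal H$ removes the drift, and in the limit $w$ satisfies the equation in (11). Thus $w=\omega w_\lambda$. Here $\omega>0$, because $w\ge0$ and $\max w=1$.

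Finally, take $g=\varphi$ in (10). The left side tends to $\omega\mathcal E(\lambda)$. The right side tends to $\omega p^2$, because $\nu_0$ is a probability measure and $\varphi\to\omega$ uniformly on its support. Hence $\mathcal E(\lambda)=p^2$, which determines $\lambda$.

For the lower bound, let $\zeta$ now be the exit time from $Q_0$. Jensen's inequality and (N2) give, for late terms of the subsequence,
$$
\varphi(z)=\mathbb E_z\big[e^{-\Lambda\zeta}\varphi(X_\zeta)\big]\ge\tfrac\omega2\,e^{-\Lambda\mathbb E_z\zeta}\ge c.\qquad\square
$$

Since $p$ is arbitrary, $\mathcal E$ is onto, and the first limit in (5) is proved.

Lemma 1 gives $\varphi\asymp e^{qx}$ in the whole channel. We combine this with $\mathbb E_z\varphi(X_t)=e^{\Lambda t}\varphi(z)$ and with (10). For all $z$, $t$, Pe and $|p|\le p_0$,
$$
\mathbb E_ze^{pZ_t}\asymp e^{\mu(p)t},\qquad \mu(p)\asymp p^2 . \tag{14}
$$
In particular, for $0\le p\le p_0$,
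$$
\mathbb P_z(|Z_t|\ge r)\le Ce^{\mu(p)t-pr}. \tag{15}
$$

There are also constants $t_*,c_*>0$ such that
$$
\mathbb P_z(Z_t\ge r)\ge c\,e^{-Cr^2/t}\qquad(t\ge t_*,\ 0\le r\le c_*t). \tag{16}
$$
Indeed, let $0<p\le1$. By (14) and the Paley–Zygmund inequality, the event $e^{pZ_t}\ge\frac12\mathbb E_ze^{pZ_t}$ has probability at least $ce^{-Cp^2t}$. On this event $Z_t\ge cpt-C/p$. Take $p=C_1(r/t+t^{-1/2})$ with $C_1$ large, so that $cpt-C/p\ge r$. Then choose $t_*$ and $c_*$ so that $p\le1$.

We now follow the dilution of the spot, using the mirror symmetry of the flow, which is also exploited in [5,13]. Let $\Theta\ge0$ be bounded and invariant under all the $R_k$, and put $\Theta_k=\Theta\mathbf 1_{Q_k}$. The function $e^{t\mathcal L}(\Theta_k-\Theta_{k-1})$ is odd about $x=k$ and is initially nonnegative for $x>k$. By the maximum principle it stays nonnegative there. Thus, for $x\ge0$, the numbers $e^{t\mathcal L}\Theta_k(z)$ do not increase as $k$ runs through $0,-1,-2,\dots$

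Suppose a set $\mathcal K$ of nonpositive integers contains at least a fraction $\delta$ of each segment $\{0,-1,\dots,-j\}$ with $j<J\le\infty$. Summation by parts then gives, for $x\ge0$,
$$
\sum_{k\in\mathcal K}e^{t\mathcal L}\Theta_k(z)\ge\delta\,\mathbb E_z\big[\Theta(X_t);\,1-J\le\xi_t\le1\big]. \tag{17}
$$

**Lemma 2.** *For each $K$ there are $t_0$ and $c$, independent of $n$ and Pe, such that $\theta(t_0)\ge c/\min(n,\ell)$ for $|x|\le K\ell$.*

*Proof.* By evenness we may take $0\le x\le K\ell$. Let $\Theta$ be the extension of $\theta_0|_{Q_0}$ invariant under all the $R_k$. By (N1) there is $s_1$ with $\mathbb E_{z'}\Theta(X_{s_1})\ge m/2$ for every $z'$. By (15) there is $M$ with $\mathbb P_{z'}(|Z_{s_1}|\ge M)\le m/4$. By (16) there are $s_2$ and $c_1>0$ with $\mathbb P_z(\xi_{s_2}\le-M\ell)\ge c_1$.

With $t_0=s_1+s_2$, the Markov property gives
$$
\mathbb E_z[\Theta(X_{t_0});\,\xi_{t_0}\le0]\ge c_1m/4 .
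$$
By (15), for a suitable integer $J\le C\ell$ the event $\xi_{t_0}<1-J$ has probability at most $c_1m/8$.

The extended initial datum dominates $\sum_{k\in\mathcal K}\Theta_k$ with $\mathcal K=\{0,-2n,-4n,\dots\}$. Apply (17) with $\delta=\max(1/(2n),1/J)$ and use $\theta(t_0)\ge e^{t_0\mathcal L}\theta(0)$. $\square$

A lower bound on the burning time follows from a mass balance. Fix $\beta\in(0,\alpha)$. The part $x<\beta n$ of the vessel contributes at most $\beta$ to $S$. In the remaining part we use the upper bound in (9).

By duality, the mass of $e^{t\mathcal L}\theta_0$ in that part is at most the probability that the diffusion of the reversed flow, started with density $\theta_0/m$, has $|\xi_t|>\beta n$. This is because folding the channel onto the vessel does not increase $|x|$. The reversed flow obeys (15) by mirror symmetry, so
$$
\alpha-\beta\le Cn^{-1}e^{(\gamma+\mu(p))t_\alpha-p\beta B}.
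$$
Equivalently,
$$
t_\alpha\ge\frac{\log n+p\beta B-C}{\gamma+\mu(p)}\qquad(0\le p\le p_0). \tag{18}
$$

*Proof of Theorems 1 and 2.* Take any sequence with $n\to\infty$, and set $N=\log n+\alpha B$. Passing to a subsequence, we may assume that Pe converges in $[0,\infty]$ and that
$$
\frac{\log n}{N}\to a,\qquad \frac{\alpha B}N\to b,\qquad a+b=1 .
$$
By continuity in Pe, or by Lemma 1, the convex functions $\mu$ converge locally uniformly to a function $\mu_\infty$. In both cases $\mu_\infty$ is even, convex and $C^1$, vanishes at zero, and is bounded below by a positive multiple of $p^2$.

By convexity, $(1+p)/(\gamma+\mu(p))\le(1+p_0)/\mu(p_0)$ for $p\ge p_0$. Large $p$ is therefore irrelevant in (3), and
$$
\frac{T_\alpha}N\to T:=\max_{p\ge0}\frac{a+bp}{\gamma+\mu_\infty(p)}\in(0,\infty). \tag{19}
$$
The same reasoning with $a=0$, $b=1$ proves the second limit in (5). It also shows that the right side of (6) is asymptotic to $T_\alpha$.

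Since $\mu_\infty'(0)=0$, we have $T=a/\gamma$ if and only if $b=0$. Likewise $T=b\max_pp/(\gamma+\mu_\infty(p))$ if and only if $a=0$. These are the two criteria in Theorem 1.

It remains to show that $t_\alpha/N\to T$. Letting $\beta\uparrow\alpha$ after the limit in (18) gives $\liminf t_\alpha/N\ge T$.

For the converse, let $G(v)=\max_p(pv-\mu_\infty(p))$. This function is continuous and nondecreasing on $[0,\infty)$. Given $V,\eta>0$, we claim that for all large $s$ and all late terms of the sequence,
$$
\mathbb P_z(|Z_s-vs|\le\eta s)\ge e^{-s(G(v)+\eta)}\qquad\text{for all }z\text{ and }0\le v\le V. \tag{20}
$$

This is the tilting argument of the Gärtner–Ellis theorem [20], made uniform by (14). Fix $v$ and $\delta>0$, and choose $p$ with $\mu_\infty'(p)=v$. For a small $\epsilon>0$ and late terms,
$$
\mu(p\pm\epsilon)-\mu(p)\mp\epsilon v\le\epsilon\delta/2 .
$$
Tilt the law by $e^{pZ_s}$. By (14) and Chebyshev's inequality, the tilted probability of $|Z_s-vs|>\delta s$ is at most $Ce^{-\epsilon\delta s/2}$, which is below $1/2$ for large $s$. Undoing the tilt gives
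$$
\mathbb P_z(|Z_s-vs|\le\delta s)\ge c\,e^{-s(pv-\mu(p)+|p|\delta)} .
$$
Since $pv-\mu(p)\to G(v)$, a small $\delta$ and a finite grid of velocities give (20).

Now fix $T'>T$. Evaluating the quotient in (19) at the maximizer defining $G(b/T')$ gives $T'(\gamma-G(b/T'))>a$. Hence there are $v_1>b/T'$ and $\eta>0$ such that
$$
\rho:=\gamma-G(v_1+\eta)-2\eta>a/T' .
$$
Fix $s$ for which (20) holds with $V=v_1+\eta$ and $e^{-\eta s}\le1/2$. Set $r_j=(\eta+jv_1)s\ell$. By Lemma 2, $\theta(t_0)\ge\varepsilon_0:=c/n$ on $|x|\le r_0$.

Suppose that $\theta(t_0+js)\ge\varepsilon_j$ on $|x|\le r_j$. For $0\le x\le r_{j+1}$, take $v=\min(V,x/(s\ell))$ in (20). On that event $|\xi_s|\le r_j$. By (9) and evenness, the induction continues with
$$
\varepsilon_{j+1}=\Phi_s(\varepsilon_j)\,e^{-s(G(V)+\eta)}\ge\min(\varepsilon_*,\varepsilon_je^{\rho s}),\qquad \varepsilon_*=\tfrac12e^{-s(G(V)+\eta)} .
$$

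Take $j=\lceil T'N/s\rceil$. Since $\rho T'>a$, we have $\varepsilon_0e^{\rho sj}\to\infty$, so eventually $\varepsilon_j\ge\varepsilon_*$. Since $v_1T'>b$, eventually $r_j\ge\alpha'n$ for some fixed $\alpha'\in(\alpha,1)$.

The semigroup conserves mass in the vessel. After a further time $s'$, (9) therefore gives $S\ge\alpha'\Phi_{s'}(\varepsilon_*)$, which exceeds $\alpha$ for a fixed large $s'$. Thus $t_\alpha\le T'N+O(1)$. Letting $T'\downarrow T$ completes the proof. $\square$

*Proof of Theorem 3.* The mean-field term in (7) equals $\gamma^{-1}\log n+O(1)$. Put
$$
W=\frac{B^2}{\log n+B},
$$
which is the fraction in (8).

For the lower bound, use (18) with $\beta=\alpha/2$ and $p=\epsilon B/(\log n+B)$. By (14), $\mu(p)\log n\le C\epsilon pB$. For a small fixed $\epsilon$ this gives $\tilde t\ge cW-C$.

We also have $\tilde t\ge c$. To see this, let $I(t)=\int_{Q_0\cup Q_1}\theta\psi$, so that $I(0)>0$. The function $\psi$ vanishes on the cell sides and $\mathbf u\cdot\nabla\psi=0$. Green's formula and $0\le\theta\le1$ then give $|\dot I|\le C$, independently of Pe. Since $\psi$ has zero integral over $Q_0\cup Q_1$, the Cauchy–Schwarz inequality gives $n\,\mathrm{Var}\,\theta\ge cI^2\ge c$ on a fixed initial time interval. On this interval $nS\le e^{\gamma t}\le C$, and $t_\alpha\ge c$ by (7). The integral in (7) is thus at least $c$. Together, the two bounds give $\tilde t\ge c(1+W)$.

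For the upper bound, (14) and convexity give $T_\alpha\le C(\log n+B)$. By Theorem 1 there is $n_0\ge1$ such that $t_\alpha\le C(\log n+B)$ for $n\ge n_0$. Put $t_1=t_*+\gamma^{-1}\log\ell$. We distinguish three cases.

(i) If $B\le n_0$, Lemma 2 gives $\theta(t_0)\ge c/n$ in the whole vessel. By (9), $t_\alpha\le\gamma^{-1}\log n+C$.

(ii) If $B>n_0$ and $B>c_*t_1$, then $\log n=\log\ell+\log B\le CB$. Hence $\tilde t\le t_\alpha\le CB\le CW$.

(iii) If $n_0<B\le c_*t_1$, Lemma 2 and periodicity give $\theta(t_0)\ge c/\ell$ on the cells with indices in
$$
\mathcal K=\{-2nj-i:\ j\ge0,\ 0\le i<\ell\}.
$$
Apply (17) with $\Theta=1$, $J=\infty$ and $\delta=\ell/(2n)$. Together with (9) and (16), this gives throughout the vessel
$$
\theta(t_0+t_1)\ge\Phi_{t_1}(c/\ell)\,\frac{\ell}{2n}\,\mathbb P_z(Z_{t_1}\ge B)\ge\frac cB\,e^{-CB^2/t_1}.
$$
Logistic growth from this uniform lower bound yields
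$$
t_\alpha\le\gamma^{-1}\log n+C+CB^2/t_1 .
$$
In this case $\log n+B\le Ct_1$, so $B^2/t_1\le CW$. $\square$

In summary, the burning time of a long cellular vessel is given by the single formula (3) at every stirring intensity, and by its one-cell form (6) when the stirring is strong. Increasing the flow shortens the burning like $\mathrm{Pe}^{-1/4}$ until $\mathrm{Pe}\asymp n^4/\log^4n$. The plateau is then reached to leading order, and from $\mathrm{Pe}\asymp n^4/\log^2n$ onward no incompressible flow can gain more than a bounded time. We have not identified the limiting value of the bounded delay. For the time-periodic flow also simulated in [8], only the identity (7) applies, and the pushed reactions mentioned there are not covered.

---

[1] J. Xin, SIAM Rev. **42**, 161 (2000).

[2] B. Audoly, H. Berestycki and Y. Pomeau, C. R. Acad. Sci. Paris IIb **328**, 255 (2000).

[3] A. Novikov and L. Ryzhik, Arch. Ration. Mech. Anal. **184**, 23 (2007).

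[4] L. Ryzhik and A. Zlatoš, Commun. Math. Sci. **5**, 575 (2007).

[5] A. Zlatoš, Ann. Inst. H. Poincaré Anal. Non Linéaire **28**, 711 (2011).

[6] A. Tzella and J. Vanneste, arXiv:1502.00832, Sec. 4.

[7] P. H. Haynes and J. Vanneste, arXiv:1401.6666.

[8] C. López, D. Vergni and A. Vulpiani, arXiv:nlin/0201041.

[9] S. Berti, D. Vergni, F. Visconti and A. Vulpiani, arXiv:nlin/0510050.

[10] M. Freidlin, J. Differential Equations **179**, 44 (2002).

[11] G. Iyer, T. Komorowski, A. Novikov and L. Ryzhik, arXiv:1108.0074.

[12] M. Hairer, L. Koralov and Z. Pajor-Gyulai, Ann. Inst. H. Poincaré Probab. Stat. **52**, 1592 (2016).

[13] G. Iyer and H. Zhou, arXiv:2209.11645.

[14] A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994); L. Koralov, Probab. Theory Relat. Fields **129**, 37 (2004).

[15] J. Gärtner and M. Freidlin, Soviet Math. Dokl. **20**, 1282 (1979); H. Berestycki, F. Hamel and N. Nadirashvili, J. Eur. Math. Soc. **7**, 173 (2005).

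[16] J. Nash, Amer. J. Math. **80**, 931 (1958); P. Constantin, A. Kiselev, L. Ryzhik and A. Zlatoš, Ann. of Math. **168**, 643 (2008).

[17] T. Y. Hou and X.-H. Wu, J. Comput. Phys. **134**, 169 (1997).

[18] G. Seregin, L. Silvestre, V. Šverák and A. Zlatoš, arXiv:1010.6025.

[19] H. Berestycki, F. Hamel and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).

[20] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, Springer (1998).
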